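\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sy}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Reducedness of character schemes of virtually abelian groups}
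\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $GL(n)$-character scheme of a free abelian group is reduced, by a theorem of Vaccarino and Domokos. We determine for which finite groups $G$ the same holds for all extensions of $G$ by a finitely generated abelian group: exactly for the cyclic ones. Every other finite group is the holonomy group of a closed flat manifold with non-reduced character schemes. We also prove that all character schemes of a wallpaper group are reduced if and only if its point group is abelian.
\end{abstract}

\section{Introduction}

\subsection{Character schemes}

The base field $\FF$ is algebraically closed and has characteristic zero. Algebras are associative and unital.

Let $\Ga$ be a finitely generated group. The group $GL(n)$ acts by conjugation on the affine scheme $\Hom(\Ga,GL(n))$, and the {\it character scheme} is
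$$X_n(\Ga)=\Spec\FF[\Hom(\Ga,GL(n))]^{GL(n)}.$$
Its coordinate ring is generated by traces. It is reduced if and only if every polynomial relation between traces that holds for all $n$-dimensional representations of $\Ga$ over $\FF$ follows formally from the relations of $\Ga$ and the Cayley--Hamilton theorem. Deciding when this happens is a basic problem on character schemes (see~\cite{LM,Sikora}). For abelian groups the answer is positive. We consider the next class, the virtually abelian groups.

\begin{theo}\label{theo_main}
The following conditions on a finite group $G$ are equivalent:
\begin{enumerate}
\item[(a)] $G$ is cyclic;
\item[(b)] $X_n(\Ga)$ is reduced for all $n$, whenever $\Ga$ is finitely generated and has an abelian normal subgroup with quotient $G$;
\item[(c)] $X_n(\Ga)$ is reduced for all $n$, whenever $\Ga$ is the fundamental group of a closed flat manifold with holonomy group $G$.
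\end{enumerate}
\end{theo}

This follows from a criterion for individual groups, which uses the notation below.
\begin{enumerate}
\item[$\bullet$] $\La$ is an abelian normal subgroup of finite index in $\Ga$, and $G=\Ga/\La$.
\item[$\bullet$] $V$ is the $G$-module $\La\otimes_{\ZZ}\FF$.
\item[$\bullet$] For a character $\chi:\La\to\FF^{\times}$, its stabilizer in $\Ga$ is $\Ga_{\chi}$.
\item[$\bullet$] The pair $(\Ga,\La)$ is {\it thin} if $\Ga_{\chi}/\Ker\chi$ is abelian for every $\chi$.
\end{enumerate}

\begin{theo}\label{theo_criterion}
\begin{enumerate}
\item[(a)] If $(\Ga,\La)$ is thin, then $X_n(\Ga)$ is reduced for all $n$.
\item[(b)] Assume that $(\Ga,\La)$ is not thin and that $V$ contains a direct sum of $(36|G|^4)^{|G|^2}$ copies of a faithful $G$-module. Then $X_n(\Ga)$ is non-reduced for all sufficiently large $n$.
\end{enumerate}
\end{theo}

In case (a) we also give explicit bases for graded rings that describe all completed local rings of $X_n(\Ga)$ (see Lemmas~\ref{lemma_local} and~\ref{lemma_basis}).

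Recall that $\Ga$ is {\it crystallographic} if one can take $\La\simeq\ZZ^d$ with a faithful action of $G$; then $G$ is the {\it point group}. Write $\Ga^{(r)}$ for the fibre product of $r$ copies of $\Ga$ over $G$. It is an extension of $G$ by $\La^r$, and plays the role that $\ZZ^r$ plays for $\ZZ$.

\begin{cor}\label{cor_powers}
Let $\Ga$ be crystallographic. The schemes $X_n(\Ga^{(r)})$ are reduced for all $n$ and $r$ if and only if $(\Ga,\La)$ is thin. For $\Ga=\La\rtimes G$ this means that $G$ is abelian.
\end{cor}

Theorem~\ref{theo_criterion} leaves undecided the pairs that are not thin and have small $V$. We settle all crystallographic groups with $d=2$, that is, the seventeen {\it wallpaper groups}.

\begin{theo}\label{theo_wall}
Let $\Ga$ be a wallpaper group with point group $G$.
\begin{enumerate}
\item[(a)] If $G$ is abelian, then $X_n(\Ga)$ is reduced for all $n$.
\item[(b)] Otherwise $G$ is dihedral of order $6$, $8$ or $12$. Then $X_n(\Ga)$ has an isolated point with local ring $\FF[t]/(t^2)$, where $n=2$ for order $6$ and $n=4$ for orders $8$ and $12$.
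\end{enumerate}
\end{theo}

We do not know whether every crystallographic group with a non-abelian point group has a non-reduced character scheme.

\subsection{The known results on reducedness}

For free groups reducedness is immediate. For closed orientable surfaces of genus at least two it was proved by Simpson~\cite{Simpson}. On the other hand, Kapovich and Millson~\cite{KM} showed that character schemes of $3$-manifold groups can have essentially arbitrary singularities. The result closest to ours is the following one.

\begin{theo}[Vaccarino~\cite{Vac}, Domokos~\cite{Dom09}; Gan and Ginzburg~\cite{GG} for $d=2$]
The ring of $GL(n)$-invariants of the scheme of $d$-tuples of commuting $n\times n$ matrices is the ring of multisymmetric polynomials. In particular, $X_n(\ZZ^d)$ is reduced.
\end{theo}

Chen and Ng\^o~\cite{CN} raised the analogous question for other reductive groups in place of $GL(n)$. We keep $GL(n)$ and extend $\ZZ^d$ by a finite group instead.

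Lubotzky and Magid~\cite{LM} found a non-reduced point on the scheme of two-dimensional {\it representations} of the rotation triangle group of type $(3,3,3)$. The point group here is cyclic, so by Theorem~\ref{theo_main} no nilpotents reach its $GL(n)$-character schemes. The example with $n=2$ in Theorem~\ref{theo_wall} is a close relative of theirs, since it concerns overgroups of index two. We are not aware of an earlier general result on reducedness of $X_n(\Ga)$ for virtually abelian $\Ga$.

\subsection{Remarks on the method}

Procesi~\cite{Procesi} and Razmyslov~\cite{Razmyslov} proved that all relations between traces of $n\times n$ matrices come from antisymmetrization in $n+1$ arguments. Locally, $X_n(\Ga)$ is a quotient of a scheme of quiver representations, in the spirit of Luna's slice theorem and of~\cite{LBP}. There is then one such identity for each vertex of the quiver.

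If all simple modules have dimension at most one at each vertex, these identities straighten every product of traces to a basis. This extends the usual argument for multisymmetric polynomials. Now suppose that the general simple module has dimension at least two at some vertex. To exclude $k$ such summands, an identity at that vertex must have at least $2k$ arguments. We show by counting that there are too few of these identities.

\subsection{The structure of the paper}

Section~\ref{section_notations} fixes notation and recalls standard facts. In Section~\ref{section_local} we replace the group algebra by graded algebras $A_{\chi}$. Generators and relations for their invariants are given in Section~\ref{section_relations}. Theorem~\ref{theo_criterion} is proved in Section~\ref{section_criterion}. Theorem~\ref{theo_main} and Corollary~\ref{cor_powers} are deduced in Section~\ref{section_main}. Wallpaper groups are treated in Section~\ref{section_wall}.

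\section{Notations}\label{section_notations}

For a finitely generated algebra $A$, let $\Rep_n(A)$ be the scheme of its representations by $n\times n$ matrices. Put
$$\OO_n(A)=\FF[\Rep_n(A)]^{GL(n)},\qquad T_n(A)=M_n(\FF[\Rep_n(A)])^{GL(n)}.$$
Thus $X_n(\Ga)=\Spec\OO_n(\FF\Ga)$. We identify $a\in A$ with its universal matrix in $T_n(A)$. We use the following facts.
\begin{enumerate}
\item[$\bullet$] The ring $\OO_n(A)$ is generated by the elements $\tr(a)$, and $T_n(A)$ is spanned over $\OO_n(A)$ by the image of $A$ (see~\cite{Procesi}).
\item[$\bullet$] Closed points of $\Spec\OO_n(A)$ correspond to semisimple $n$-dimensional modules. An element is nilpotent if and only if it vanishes on all of them.
\item[$\bullet$] A finitely generated commutative algebra is reduced if and only if its completions at all maximal ideals are reduced. If it is $\NN$-graded with $\FF$ in degree zero, it suffices to consider the homogeneous maximal ideal. Tensor products of reduced $\FF$-algebras are reduced.
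\end{enumerate}

\begin{lemma}\label{lemma_quotient}
For an ideal $I$ of $A$ we have $\OO_n(A/I)=\OO_n(A)/(\tr(c)\mid c\in I)$.
\end{lemma}
\begin{proof}
The ideal of $\Rep_n(A/I)$ is spanned by the functions $\tr(cY)$ with $c\in I$ and $Y\in M_n(\FF[\Rep_n(A)])$. The Reynolds operator takes such a function to $\tr(cY')$ with $Y'\in T_n(A)$. This is an $\OO_n(A)$-linear combination of traces of elements of $I$. Since taking invariants is exact, the claim follows.
\end{proof}

Suppose that $B\subset A$ is a finite-dimensional semisimple subalgebra with the same unity. Let $S_j$ be its simple modules, and put $\delta_j=\dim S_j$. For a vector $\al=(\al_j)$ of non-negative integers, let $\Rep_{\al}(A)$ be the scheme of $A$-module structures on $\bigoplus_j S_j^{\al_j}$ that extend the action of $B$. The group $GL(\al)=\prod_j GL(\al_j)$ acts on it. Denote the ring of invariants by $\OO_{\al}(A)$.

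The scheme $\Rep_n(B)$ is the disjoint union of the homogeneous spaces $GL(n)/GL(\al)$ with $\sum_j\delta_j\al_j=n$. Hence
\begin{equation}\label{eq_split}
\OO_n(A)=\prod_{\al}\OO_{\al}(A).
\end{equation}
Taking $B=\FF\times\FF$ and $B=M_l(\FF)$, we obtain
\begin{equation}\label{eq_morita}
\OO_n(A'\times A'')=\prod_{n'+n''=n}\OO_{n'}(A')\otimes\OO_{n''}(A''),\qquad
\OO_{ln}(M_l(A'))=\OO_n(A').
\end{equation}

\section{The local structure of $X_n(\Ga)$}\label{section_local}

\begin{lemma}\label{lemma_completion}
Let $I$ be an ideal of $A$, let $M$ be a semisimple $n$-dimensional module with $IM=0$, and let $\p\subset\OO_n(A)$ be the maximal ideal of $M$. Then
$$\OO_n(A)/\p^s=\OO_n(A/I^t)/\p^s\quad\text{for } t\geq 2^ns.$$
Thus the completion of $\OO_n(A)$ at $\p$ depends only on $M$ and on the inverse system of algebras $A/I^t$.
\end{lemma}
\begin{proof}
If $c\in I$, then $\tr(c^j)\in\p$ for all $j\geq1$. Newton's formulas and the Cayley--Hamilton theorem give $c^n\in\p T_n(A)$. By the Nagata--Higman theorem, a non-unital algebra over $\FF$ with the identity $x^n=0$ satisfies $x_1\cdots x_{2^n}=0$. Hence $I^{2^n}$ maps into $\p T_n(A)$, and $\tr(I^{2^ns})\subset\p^s$. Now apply Lemma~\ref{lemma_quotient}.
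\end{proof}

\begin{defin}[of $B_{\chi}$ and $A_{\chi}$]
Let $\chi$ be a character of $\La$, and put $H=\Ga_{\chi}/\La$. Let $\m_{\chi}\subset\FF\La$ be the ideal generated by all $\la-\chi(\la)$. Define
$$B_{\chi}=\FF\Ga_{\chi}/\m_{\chi}\FF\Ga_{\chi},$$
and write $\ov{\ga}$ for the image of $\ga\in\Ga_{\chi}$. This is a twisted group algebra of $H$, so it is semisimple. Let $A_{\chi}=\Sym(V)\otimes B_{\chi}$, with multiplication determined by
$$\ov{\ga}\,v=(\ga v)\,\ov{\ga}\qquad(v\in V).$$
We grade $A_{\chi}$ by the degree in $V$. The rings $\OO_{\al}(A_{\chi})$ are formed with respect to $B_{\chi}$. They are graded, with $\FF$ in degree zero.
\end{defin}

The group $\Ga_{\chi}/\Ker\chi$ embeds in $B_{\chi}^{\times}$ and spans $B_{\chi}$. Therefore $(\Ga,\La)$ is thin if and only if all $B_{\chi}$ are commutative.

Let $M$ be a semisimple $\Ga$-module of dimension $n$. By Clifford's theorem, $\La$ acts diagonalizably on it. Choose representatives $\chi_1,\ldots,\chi_q$ of the $G$-orbits of its weights. The weight space of $\chi_j$ is a $B_{\chi_j}$-module; let $\al^{(j)}$ be its vector of multiplicities. By inducing from the groups $\Ga_{\chi_j}$, we see that any choice of distinct orbits and of vectors $\al^{(j)}$ occurs for some $M$.

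\begin{lemma}\label{lemma_local}
The completed local ring of $X_n(\Ga)$ at $M$ is isomorphic to the completion of $\bigotimes_j\OO_{\al^{(j)}}(A_{\chi_j})$ at its homogeneous maximal ideal.
\end{lemma}
\begin{proof}
Let $\m\subset\FF\La$ be the ideal of the set of weights of $M$, and put $I=\m\FF\Ga$. The algebra $\FF\La/\m^t$ is the product of the algebras $\FF\La/\m_{\chi}^t$ over these weights, and $\Ga$ permutes the factors. So, with $l_j=[\Ga:\Ga_{\chi_j}]$,
$$\FF\Ga/I^t\simeq\prod_j M_{l_j}\bigl(\FF\Ga_{\chi_j}/\m_{\chi_j}^t\FF\Ga_{\chi_j}\bigr),$$
compatibly for all $t$.

Fix $\chi=\chi_j$. Since $H^2(H,V)=0$, the map $\la\mapsto\la\otimes1$ from $\La$ to $V$ extends to a map $b:\Ga_{\chi}\to V$ with $b(\ga\ga')=b(\ga)+\ga b(\ga')$. The formula
$$\ga\longmapsto\exp(b(\ga))\,\ov{\ga}$$
defines a homomorphism $\FF\Ga_{\chi}\to A_{\chi}/V^tA_{\chi}$. On $\La$ it is $\la\mapsto\chi(\la)\exp(\la\otimes1)$, which induces an isomorphism $\FF\La/\m_{\chi}^t\simeq\Sym(V)/(V)^t$. The algebras $\FF\Ga_{\chi}/\m_{\chi}^t\FF\Ga_{\chi}$ and $A_{\chi}/V^tA_{\chi}$ are free over these two rings, with bases indexed by $H$. The homomorphism takes basis elements to unit multiples of basis elements. So the two algebras are isomorphic, compatibly for all $t$.

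By Lemma~\ref{lemma_completion} we may now replace $\FF\Ga$ by $\prod_jM_{l_j}(A_{\chi_j})$, and $M$ by the corresponding module on which $V$ acts as zero. Formulas~\eqref{eq_split} and~\eqref{eq_morita} finish the proof.
\end{proof}

\begin{cor}\label{cor_local}
The schemes $X_n(\Ga)$ are reduced for all $n$ if and only if the rings $\OO_{\al}(A_{\chi})$ are reduced for all $\chi$ and $\al$.
\end{cor}

\section{Generators and relations}\label{section_relations}

Fix $\chi$, and write $A=A_{\chi}$, $B=B_{\chi}$. Let $A_{+}$ be the ideal of elements of positive degree. For each simple $B$-module $S_j$ choose a primitive idempotent $e_j\in B$ with $e_jS_j\neq0$. Put
$$C=A_{+}/(A_{+}\cap[A,A]),\qquad \mathcal{S}=\Sym(C),$$
and write $\sy{a}\in C$ for the class of $a\in A_{+}$. For $a_1,\ldots,a_t\in A_{+}$ define
$$F(a_1,\ldots,a_t)=\sum_{\si\in\mathfrak{S}_t}\sgn(\si)\prod_{(i_1\ldots i_s)\text{ a cycle of }\si}\sy{a_{i_1}\cdots a_{i_s}}\ \in\mathcal{S}.$$
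This expression is multilinear and symmetric in its arguments. The same definitions make sense for a path algebra.

We need the Razmyslov--Procesi theorem for quivers.

\begin{theo}[see~\cite{LBP,Dom98,Zubkov}]\label{theo_quiver}
The ring of $GL(\al)$-invariants of the representations of a quiver with dimension vector $\al$ is generated by the traces along oriented cycles. The ideal of relations is generated by the elements $F(a_0,\ldots,a_{\al_j})$, where $j$ is a vertex and $a_0,\ldots,a_{\al_j}$ are closed paths of positive length at $j$.
\end{theo}

Let us recall why the relations have this form. After polarization, a product of traces is specified by a bijection between the incoming and the outgoing arrows at each vertex. By Schur--Weyl duality, the relations are spanned by the antisymmetrizations of $\al_j+1$ of these connections at a single vertex $j$, the other connections being fixed. The fixed connections join the arrows into $\al_j+1$ closed paths at $j$ and some further cycles.

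\begin{lemma}\label{lemma_relations}
The homomorphism $\Psi_{\al}:\mathcal{S}\to\OO_{\al}(A)$, $\sy{a}\mapsto\tr(a)$, is surjective. Its kernel $J_{\al}$ is generated by the elements $F(a_0,\ldots,a_{\al_j})$ with $a_0,\ldots,a_{\al_j}\in e_jA_{+}e_j$, for all $j$.
\end{lemma}
\begin{proof}
Let $T$ be the tensor algebra over $B$ of the bimodule $V\otimes B$. Then $A=T/I$ for a homogeneous ideal $I\subset T_{+}$. Put $e=\sum_je_j$. The algebra $eTe$ is the path algebra of a quiver, and $\Rep_{\al}(T)$ is the space of representations of this quiver with dimension vector $\al$. Since $T$ and $eTe$ are Morita equivalent, they have the same quotient by commutators. So Theorem~\ref{theo_quiver} proves the statement for $T$.

By Lemma~\ref{lemma_quotient} and~\eqref{eq_split}, we obtain $\OO_{\al}(A)$ from $\OO_{\al}(T)$ by setting $\tr(c)=0$ for $c\in I$. Setting $\sy{c}=0$ for $c\in I$ turns the symmetric algebra attached to $T$ into $\mathcal{S}$.
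\end{proof}

\section{Proof of Theorem~\ref{theo_criterion}}\label{section_criterion}

\subsection{The case of commutative $B_{\chi}$}

Assume that $B$ is commutative. Its nonzero $H$-homogeneous elements form an abelian extension of $H$ by the divisible group $\FF^{\times}$, and this extension splits. So $H$ is abelian and $A=\Sym(V)\rtimes H$.

Write the character group $\widehat{H}$ additively. Choose a basis $x_1,\ldots,x_d$ of $V$ consisting of eigenvectors of $H$, with weights $w_1,\ldots,w_d$. An $A$-module is a space $M=\bigoplus_{i\in\widehat{H}}M_i$ with commuting operators $x_a$ such that $x_aM_i\subset M_{i+w_a}$. Here $\al_i=\dim M_i$.

Let $u\neq1$ be a monomial of weight zero in $x_1,\ldots,x_d$. Let $W_u\subset\widehat{H}$ be the subgroup generated by the weights of the variables occurring in $u$. If $u=x_au'$, then
$$\tr(u'x_a|M_i)=\tr(x_au'|M_{i+w_a}).$$
Hence the element $\tr(u|M_i)$ of $\OO_{\al}(A)$ depends only on $u$ and on the coset $c=i+W_u$. Denote it by $t(u,c)$. Call a formal product $t(u_1,c_1)\cdots t(u_k,c_k)$ {\it admissible} if every $i\in\widehat{H}$ lies in at most $\al_i$ of the cosets $c_1,\ldots,c_k$.

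\begin{lemma}\label{lemma_basis}
The admissible products form a basis of $\OO_{\al}(A)$, and this ring is reduced.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma_relations}, the products of the elements $t(u,c)$ span $\OO_{\al}(A)$. Suppose that $\al_i+1$ factors of a product have cosets containing $i$, and let $u_0,\ldots,u_{\al_i}$ be their monomials. The relation $F(u_0e_i,\ldots,u_{\al_i}e_i)=0$ expresses the product through products with fewer factors. So the admissible products span.

It remains to prove that they are linearly independent as functions on modules. Take a nontrivial linear combination of them. Among the products with nonzero coefficient choose one, say $t(u_1,c_1)\cdots t(u_k,c_k)$, with the largest number of factors.

For $1\leq s\leq k$ define a module $N_s$ with basis $v_i$, $i\in c_s$, by
$$x_av_i=\begin{cases}z_{sa}v_{i+w_a},&\text{if $x_a$ occurs in $u_s$},\\0,&\text{otherwise}.\end{cases}$$
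The $z_{sa}$ are independent parameters, and the operators commute. By admissibility, we can add a module with $V$ acting as zero to $\bigoplus_sN_s$ and obtain the dimension vector $\al$. On this module $t(u,c)$ equals $\sum_s u(z_s)$. The sum is over those $s$ for which $c\subset c_s$ and every variable of $u$ occurs in $u_s$.

Consider the monomial $u_1(z_1)\cdots u_k(z_k)$. It involves all $k$ groups of parameters. So a product with at most $k$ factors can contain it only if there are exactly $k$ factors and, after reordering, they are $t(u_s,c_s')$ with $c_s'\subset c_s$. But $c_s'$ and $c_s$ are cosets of the same subgroup, so they are equal. Thus our monomial occurs only in the chosen product, where its coefficient is a positive integer. The linear combination is therefore a nonzero function.
\end{proof}

Lemma~\ref{lemma_basis} and Corollary~\ref{cor_local} prove part (a).

\subsection{The case of non-commutative $B_{\chi}$}

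Assume that $B$ is not commutative. Fix an index $i$ with $\delta=\delta_i\geq2$. Put
$$h=|H|,\qquad m=h(h-1).$$
We call a point of $V^{\ast}$ {\it free} if its stabilizer in $H$ is trivial.

Let $L$ be a finite-dimensional simple $A$-module. The common eigenvectors of $V$ whose weights lie in one $H$-orbit span a submodule. Hence $V$ acts diagonalizably, and its weights form one orbit $Hp\subset V^{\ast}$. An invariant $\mu\in\Sym(V)^H$ acts on $L$ as the scalar $\mu(p)$. If $p$ is free, then a weight vector generates a submodule isomorphic to $B$ as a $B$-module. So in this case $\dim L=h$, and $L$ contains $S_i$ with multiplicity $\delta$.

\begin{lemma}\label{lemma_count}
Let $V=V_1\oplus\cdots\oplus V_N\oplus V'$, where $V_1,\ldots,V_N$ are copies of a faithful $H$-module $V_0$ of dimension $d_0$. Assume that
$$N=km\quad(k\in\NN),\qquad N>(36hd_0m)^m.$$
If $\al_i=k\delta-1$ and $\al_j\geq N$ for all $j\neq i$, then $\OO_{\al}(A)$ is not reduced.
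\end{lemma}
\begin{proof}
We grade $A$ and $\mathcal{S}$ by the degrees in $V_1,\ldots,V_N,V'$. The ideal $J_{\al}$ is homogeneous. Put $\omega=(1,\ldots,1,0)$. The proof has four steps.

\medskip
\noindent{\bf 1.} {\it For each $m$-element subset $Q\subset\{1,\ldots,N\}$ there is a nonzero invariant $\Delta_Q\in\Sym(V)^H$ that vanishes at all non-free points, is linear in each $V_s$ with $s\in Q$, and does not involve the other summands.}

\smallskip
For $1\neq g\in H$ choose $x_g\in V_0$ with $\ell_g=x_g-gx_g\neq0$. The linear form $\ell_g$ vanishes on the points of $V_0^{\ast}$ fixed by $g$. So
$$\Delta=\prod_{g'\in H}\prod_{g\neq1}g'\ell_g$$
is a nonzero invariant of degree $m$ that vanishes at all non-free points of $V_0^{\ast}$. For $p\in V^{\ast}$ with components $p_s\in V_0^{\ast}$, let $\Delta_Q(p)$ be the coefficient of $\prod_{s\in Q}t_s$ in $\Delta(\sum_{s\in Q}t_sp_s)$. It is nonzero because the characteristic is zero. If $g\neq1$ fixes $p$, then it fixes every $\sum t_sp_s$, and $\Delta_Q(p)=0$.

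\medskip
For a partition $\pi=\{Q_1,\ldots,Q_k\}$ of $\{1,\ldots,N\}$ into $m$-element sets, define an element of $\mathcal{S}$ of multidegree $\omega$ by
$$P_{\pi}=\sum_{\si\in\mathfrak{S}_k}\sgn(\si)\prod_{c\text{ a cycle of }\si}\frac1h\Bigl\langle\prod_{s\in c}\Delta_{Q_s}\Bigr\rangle.$$

\noindent{\bf 2.} {\it Every linear combination of the elements $\Psi_{\al}(P_{\pi})$ is nilpotent.}

\smallskip
Take a semisimple module with multiplicity vector $\al$. Let $Hp_1,\ldots,Hp_f$ be the orbits of those of its simple summands that have free weights, listed with repetitions. Then $f\delta\leq\al_i$, so $f<k$. The other summands are annihilated by all $\Delta_Q$. Therefore
$$\frac1h\tr\Bigl(\prod_{s\in c}\Delta_{Q_s}\Bigr)=\sum_{j=1}^f\prod_{s\in c}\Delta_{Q_s}(p_j).$$
Summing over $\si$, we find that $P_{\pi}$ takes the value $\sum\Delta_{Q_1}(p_{j_1})\cdots\Delta_{Q_k}(p_{j_k})$, where $j_1,\ldots,j_k$ are pairwise distinct. This sum is empty.

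\medskip
\noindent{\bf 3.} {\it The elements $P_{\pi}$ span a subspace of $\mathcal{S}$ of dimension at least $(3m)^{-N}N^{N-k}$.}

\smallskip
Choose $p$ with $\Delta_Q(p)\neq0$. The trace of $\Delta_Q$ on the module induced from the character $p$ of $\Sym(V)$ is $h\Delta_Q(p)\neq0$. Hence $\sy{\Delta_Q}\neq0$ in $C$. These classes have different multidegrees, so they are linearly independent.

The component of $P_{\pi}$ in $\Sym^k(C)$ is $h^{-k}\sy{\Delta_{Q_1}}\cdots\sy{\Delta_{Q_k}}$. Hence the $P_{\pi}$ are linearly independent. Their number is
$$\frac{N!}{k!\,(m!)^k}\geq\frac{(N/3)^N}{N^k\,m^N}.$$

\noindent{\bf 4.} {\it The component of $J_{\al}$ of multidegree $\omega$ has dimension at most $(12hd_0)^NN^{N-2k}$.}

\smallskip
For $j\neq i$, the generators in Lemma~\ref{lemma_relations} have degree greater than $N$ and do not contribute. So the component is spanned by the products
$$F(a_1,\ldots,a_{k\delta})\,\sy{b_1}\cdots\sy{b_l}.$$
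Here the arguments are multilinear in the blocks of a partition of $\{1,\ldots,N\}$ into $r=k\delta+l\geq2k$ nonempty blocks. For fixed $r$, the number of such partitions is at most
$$r^N/r!\leq3^rr^{N-r}\leq3^NN^{N-2k}.$$
There are at most $N\leq2^N$ values of $r$. There are at most $2^N$ ways to choose the blocks that carry the arguments of $F$, and their order is irrelevant.

Since $\Sym(V)$ is commutative, the component of $A$ that corresponds to a block $Q$ has dimension $hd_0^{|Q|}\leq(hd_0)^{|Q|}$. Choosing basis elements for all blocks thus contributes a factor of at most $(hd_0)^N$. Multiplying these bounds gives the claim.

\medskip
The assumption on $N$ means that $N^k>(36hd_0m)^N$. So the bound in Step~3 exceeds the bound in Step~4, and some linear combination of the $P_{\pi}$ lies outside $J_{\al}$. By Step~2, its image in $\OO_{\al}(A)$ is a nonzero nilpotent.
\end{proof}

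We can now prove part (b). Choose $\chi$ with non-commutative $B_{\chi}$. Let $V_0$ be the sum of the pairwise non-isomorphic simple constituents of the given faithful $G$-module. Then $V_0$ is faithful and $d_0\leq|G|$. We also have $36hd_0m\leq36|G|^4$ and $m\leq|G|^2-|G|$. So the least multiple $N$ of $m$ exceeding $(36hd_0m)^m$ is at most $(36|G|^4)^{|G|^2}$. Lemmas~\ref{lemma_count} and~\ref{lemma_local} now give a semisimple module $M$, with weights in the orbit of $\chi$, at which the character scheme is not reduced.

Finally, add any number of trivial representations to $M$. If $\chi=1$, this increases one of the numbers $\al_j$ with $j\neq i$, which Lemma~\ref{lemma_count} allows. If $\chi\neq1$, it adds a tensor factor in Lemma~\ref{lemma_local}. In both cases the point remains non-reduced. Hence $X_n(\Ga)$ is non-reduced for all $n\geq\dim M$. \qed

\section{Proofs of Theorem~\ref{theo_main} and Corollary~\ref{cor_powers}}\label{section_main}

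\begin{proof}[Proof of Theorem~\ref{theo_main}]
Let $G$ be cyclic. Then $\Ga_{\chi}/\Ker\chi$ is a central extension of a cyclic group, so it is abelian. Thus (a) implies (b) by Theorem~\ref{theo_criterion}. Bieberbach's theorem shows that (b) implies (c).

Let $G$ be non-cyclic. We first find a non-abelian finite group $E$ with a cyclic central subgroup $Z$ such that $E/Z\simeq G$. If $G$ is non-abelian, take $E=G$ and $Z=1$. Otherwise $G$ maps onto $(\ZZ/p)^2$ for some prime $p$. Then let $E$ be the pullback of a non-abelian group of order $p^3$, regarded as a central extension of $(\ZZ/p)^2$.

Choose a surjection onto $E$ from a free group $\Phi$ of large finite rank $r$. Let $R$ be the kernel of $\Phi\to G$, and put
$$\Ga=\Phi/[R,R],\qquad \La=R/[R,R].$$
It is classical that $\Ga$ is torsion-free (see~\cite{AK}) and that $V\simeq\FF\oplus(\FF G)^{r-1}$ (see~\cite{Gaschutz}). So $\Ga$ is a torsion-free crystallographic group with point group $G$. That is, it is the fundamental group of a closed flat manifold with holonomy group $G$.

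The surjection $R\to Z$ and an embedding $Z\subset\FF^{\times}$ define a $\Ga$-invariant character $\chi$ of $\La$ with $\Ga/\Ker\chi\simeq E$. So $(\Ga,\La)$ is not thin. For large $r$, part (b) of Theorem~\ref{theo_criterion} shows that (c) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_powers}]
Assume that $(\Ga,\La)$ is thin. Taking the trivial character shows that $G$ is abelian. Let $(\ga_s)$ and $(\ga_s')$ in $\Ga^{(r)}$ stabilize a character $(\chi_1,\ldots,\chi_r)$ of $\La^r$. Then $\ga_s,\ga_s'\in\Ga_{\chi_s}$, so $[\ga_s,\ga_s']\in\Ker\chi_s$ for every $s$. Hence $(\Ga^{(r)},\La^r)$ is thin, and part (a) of Theorem~\ref{theo_criterion} applies.

If a character $\chi$ violates thinness for $\Ga$, then $(\chi,1,\ldots,1)$ violates it for $\Ga^{(r)}$. Since $V$ is faithful, part (b) applies for large $r$.

For $\Ga=\La\rtimes G$, the group $\Ga_{\chi}/\Ker\chi$ is the direct product of $\chi(\La)$ and the stabilizer of $\chi$ in $G$. This proves the last assertion.
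\end{proof}

\section{Wallpaper groups}\label{section_wall}

The point group of a wallpaper group is cyclic, or dihedral of order $4$, $6$, $8$ or $12$. In the dihedral case $V$ is the standard reflection representation.

\subsection{Abelian point groups}

One local algebra is not covered by Lemma~\ref{lemma_basis}. It leads to pairs of anticommuting matrices, whose invariants were computed for $n=6$ in~\cite{anti}. Put
$$P=\FF\langle X,Y\rangle/(XY+YX).$$

\begin{lemma}\label{lemma_anti}
The ring $\OO_n(P)$ is reduced for all $n$.
\end{lemma}
\begin{proof}
Let $a,b\geq1$. Cyclic invariance of the trace gives $\tr(X^aY^b)=0$ unless both $a$ and $b$ are even. So $\OO_n(P)$ is generated by
\begin{enumerate}
\item[$\bullet$] the {\it pure} traces $\tr(X^a)$ and $\tr(Y^b)$, to which we give weight $1$;
\item[$\bullet$] the {\it mixed} traces $\tr(X^{2a}Y^{2b})$, to which we give weight $2$.
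\end{enumerate}
We show that the formal products of weight at most $n$ span $\OO_n(P)$ and are linearly independent as functions.

Let $f\in X\FF[X]$, $g\in Y\FF[Y]$, and $z=XYq$, where $q$ lies in the central subalgebra $R=\FF[X^2,Y^2]$. Put $w=f+g+z$. In the series
$$\det(1+w)=\exp\Bigl(\sum_{r\geq1}(-1)^{r-1}\tr(w^r)/r\Bigr)$$
the component of degree $(i,j,2k)$ in $(f,g,z)$ is zero whenever $i+j+2k>n$.

We have $\tr(z)=\tr(zf)=\tr(zg)=0$. The trace of a word of length $r$ in $f,g,z$ is therefore a combination of generators of weight less than $r$, with the following exceptions: $\tr(f)$, $\tr(g)$, $\tr(fg)$ and $\tr(z^2)$. For these the weight equals $r$. Modulo products of weight less than $i+j+2k$, our component is thus
$$\sum_{l=0}^{\min(i,j)}\frac{(-1)^{l+k}}{(i-l)!\,(j-l)!\,l!\,k!\,2^k}\,\tr(f)^{i-l}\tr(g)^{j-l}\tr(fg)^l\tr(z^2)^k.$$
So, for $i+j+2k>n$, the element $\tr(f)^i\tr(g)^j\tr(X^2Y^2q^2)^k$ is a combination of two kinds of products: those of smaller weight, and those of the same weight with more than $k$ mixed factors.

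The symmetric powers $(q^2)^{\otimes k}$, $q\in R$, span the space of symmetric tensors in $R^{\otimes k}$. Indeed, their span is graded. A homogeneous functional of degree $D$ that vanishes on it factors through the $k$-th tensor power of $R/R_{>D}$. In this local algebra every unit is a square. So the functional vanishes on all $k$-th powers, and hence on all symmetric tensors.

Polarizing also in $f$ and $g$, we obtain the same kind of expression for every product of $i$ pure traces in $X$, $j$ pure traces in $Y$, and $k$ mixed traces. Induction on the weight, and for fixed weight downward induction on $k$, proves the spanning statement.

For independence, take a nontrivial linear combination of products of weight at most $n$. Choose in it a product with the largest number of factors. To its factors $\tr(X^a)$, $\tr(Y^b)$ and $\tr(X^{2a}Y^{2b})$ attach, respectively, the modules
$$(X,Y)=(\xi,0),\qquad(0,\eta),\qquad
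\left(\begin{pmatrix}\xi&0\\0&-\xi\end{pmatrix},\begin{pmatrix}0&\eta\\ \eta&0\end{pmatrix}\right),$$
using new parameters for each factor. Take their direct sum, and add a module with $X=Y=0$ to reach dimension $n$. Multiply the corresponding monomials $\xi^a$, $\eta^b$ and $\xi^{2a}\eta^{2b}$. As in Lemma~\ref{lemma_basis}, the result involves every group of parameters, so it occurs in the chosen product and in no other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_wall}(a)]
By Corollary~\ref{cor_local} and Lemma~\ref{lemma_basis}, we need only consider $\chi$ with non-commutative $B_{\chi}$. Then $H=G=(\ZZ/2)^2$ and $B_{\chi}\simeq M_2(\FF)$.

Choose a basis $x,y$ of $V$ and generators $g_1,g_2$ of $G$ such that $g_1$ changes only the sign of $x$, and $g_2$ only the sign of $y$. They have lifts $u_1,u_2\in B_{\chi}$ with $u_1^2=u_2^2=1$ and $u_1u_2=-u_2u_1$. The elements $X=xu_2$ and $Y=yu_1$ commute with $B_{\chi}$ and anticommute with each other. Together with $B_{\chi}$ they generate $A_{\chi}$. Comparing dimensions in each degree gives $A_{\chi}\simeq M_2(P)$. Now apply~\eqref{eq_morita} and Lemma~\ref{lemma_anti}.
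\end{proof}

\subsection{Non-abelian point groups}

\begin{proof}[Proof of Theorem~\ref{theo_wall}(b)]
Let $G$ be generated by a rotation $\rho$ of order $m\in\{3,4,6\}$ and a reflection $s$. Take $\chi=1$, so that $A=A_{\chi}=\Sym(V)\rtimes G$. For a suitable primitive $m$-th root of unity $\zeta$, the space $V$ has a basis $x,y$ with $\rho x=\zeta x$ and $y=sx$.

An $A$-module is a $G$-module $M=\bigoplus_{j\in\ZZ/m}M_j$, graded by the eigenvalues $\zeta^j$ of $\rho$, together with an operator $x$ of degree one that commutes with $y=sxs$. By Lemma~\ref{lemma_local}, it suffices to find $M$ of the stated dimension with $\OO_{\al}(A)\simeq\FF[t]/(t^2)$.

Let $m=3$ and $M=V$, with basis $v_1\in M_1$ and $v_{-1}=sv_1$. Then $xv_1=tv_{-1}$ and $xv_{-1}=0$. The equation $xy=yx$ becomes $t^2=0$. The group $GL(\al)=\FF^{\times}$ acts trivially, so $\OO_{\al}(A)=\FF[t]/(t^2)$.

Let $m=4$ or $6$. Let $M$ be the sum of $V$, the trivial representation and the determinant of $V$. It has a basis $v_1,v_{-1},v_{+},v_{-}$, where $v_{\pm}\in M_0$ and $sv_{\pm}=\pm v_{\pm}$. Since $M_2=0$, we have
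$$xv_1=0,\qquad xv_{\pm}=a_{\pm}v_1,\qquad xv_{-1}=b_{+}v_{+}+b_{-}v_{-},$$
$$yv_{-1}=0,\qquad yv_{\pm}=\pm a_{\pm}v_{-1},\qquad yv_1=b_{+}v_{+}-b_{-}v_{-}.$$
The entries of $xy-yx$ generate the ideal
$$(a_{+}b_{+}-a_{-}b_{-},\ a_{+}b_{-},\ a_{-}b_{+}).$$
The invariants of the torus $GL(\al)=(\FF^{\times})^3$ are generated by $a_{+}b_{+}$ and $a_{-}b_{-}$. These have the same image $t$ in the quotient. We have $t^2=(a_{+}b_{-})(a_{-}b_{+})=0$. On the other hand $t\neq0$, because $a_{+}b_{+}$ is not a linear combination of the three quadrics above. Hence $\OO_{\al}(A)=\FF[t]/(t^2)$.
\end{proof}

\end{document}
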